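\documentclass[10pt]{amsart}
\usepackage{amscd, amsmath, amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Emb}{{\rm Emb}}
\newcommand{\E}{{\Emb(I,M)}}
\newcommand{\Ap}{{\rm Ap}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\la}{\langle [}
\newcommand{\ra}{] \rangle}
\newcommand{\m}{{\underline{m}}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\holim}{holim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Cosimplicial models for spaces of knots: dimension three}
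\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sinha's mapping space and cosimplicial models are weakly equivalent to the space of knots with fixed endpoints in a manifold of dimension at least four. We determine what happens without the hypothesis on dimension. The totalization of the cosimplicial model, taken with no fibrant replacement, is homotopy equivalent to the knot space in every dimension. For a compact three-manifold, the evaluation map to the mapping space model is a weak equivalence if and only if one endpoint lies on a boundary sphere which does not contain the other. In all other cases it fails to be bijective on components and fails to be injective on fundamental groups. If moreover the manifold has $S^1\times S^2$ as a summand, it sends arbitrarily many non-isotopic knots to one component of the homotopy limit of the tower.
\end{abstract}

\maketitle

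\tableofcontents

\section{Introduction}

Let $\E$ be the space of knots in a manifold $M$, by which we mean embedded intervals whose endpoints in $\partial M$, and whose unit tangent vectors there, are fixed. Sinha \cite{Si} constructed two models for this space from completed configuration spaces. One is a space $AM_\infty(M)$ of aligned maps. The other is the totalization of a fibrant replacement of a cosimplicial space $\C^\bullet\la M\ra$. Both are weakly equivalent to the limit of the tower of embedding calculus \cite{We}. His main theorem, which rests on the work of Goodwillie and Klein \cite{GK}, says that the evaluation map $ev_\infty\colon\E\to AM_\infty(M)$ is a weak equivalence if $\dim M\geq4$. He leaves dimension three open. We prove three theorems about that case.

The first removes both the dimension hypothesis and the fibrant replacement from the cosimplicial model. Theorem~\ref{T:strict} says that the evaluation map
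$$\E\longrightarrow\Tot\C^\bullet\la M\ra$$
is a homotopy equivalence for every $M$. The proof is elementary and makes no use of embedding calculus.

The spectral sequences of \cite{Si} come from the fibrant replacement, so one still wants to know when $ev_\infty$ is a weak equivalence. Theorem~\ref{T:class} gives the answer for all compact three-manifolds, orientable or not. It is one exactly when an endpoint lies on a two-sphere component of $\partial M$ which does not contain the other endpoint. Otherwise $ev_\infty$ is not bijective on $\pi_0$, and at some base point it is not injective on $\pi_1$.

One could still hope that $AM_\infty(M)$ distinguishes knots. Theorem~\ref{T:noninj} shows that if a compact three-manifold has $S^1\times S^2$ as a connected summand, then either $ev_\infty$ is a weak equivalence or it has arbitrarily large fibers on $\pi_0$. This is a statement about the homotopy limit of the tower. Knots which agree at every finite stage might be separated there by a $\lim^1$ term, so the proof has to treat all stages coherently. It does so by means of the generalized Sullivan conjecture.

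Particular cases of the classification were known. Goodwillie showed that $ev_\infty$ is not a weak equivalence for the cube $I^3$, by proving that its target has uncountably many components; see \cite[Proposition~2.22]{Ko}. Knudsen and Kupers \cite[Section~6.2.4]{KnK} proved convergence for an arc joining the two boundary spheres of a punctured ball, and the positive direction of Theorem~\ref{T:class} follows their argument. Krannich and Kupers \cite{KrK} proved convergence for all compact surfaces. Kosanovi\'c \cite{Ko} proved that knots in a compact oriented three-manifold reach every component of every finite stage. The closest precedents for Theorem~\ref{T:noninj} concern finite type invariants. Eisermann showed that the rational ones do not distinguish knots in $S^1\times S^2$ \cite{Ei1}, and that finite type invariants do not distinguish knots in Whitehead manifolds, which are not compact \cite{Ei2}.

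We do not decide whether $ev_\infty$ is injective on $\pi_0$ for $M=I^3$. Our examples depend on a non-separating sphere.

\subsection{Basic definitions, notation and conventions}

The manifold $M$ is smooth and connected. Knots run from $y_0$ to $y_1$, distinct points of $\partial M$, with unit tangent vectors $v_0$ pointing inward and $v_1$ pointing outward. As in \cite{Si}, $\E$ consists of $C^1$ embeddings of constant speed. From Section~\ref{S:cutting} on we use the weakly equivalent space of smooth neat embeddings with fixed germs at the endpoints.

Let $\m=\{1,\dots,m\}$. For a finite set $T$, let $C'_T(M)$ be the space of injections $T\to M$ with a unit tangent vector at each point. For a $G$-space $Z$ we write $Z^{hG}={\rm Map}_G(EG,Z)$. We write $Z^\wedge_p=\lim_s(\F_p)_sZ$ for the Bousfield--Kan $p$-completion \cite{BK}.

A map is $c$-connected if all of its homotopy fibers are $(c-1)$-connected, so that $0$-connected means onto on $\pi_0$. A cubical diagram is $c$-cartesian if the map from its initial space to the homotopy limit of the others is $c$-connected. A map of cubes is regarded as a cube of one higher dimension.

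\begin{proposition}[{\cite[Propositions 1.8 and 1.18]{Go}}]\label{P:cubes}
Let $\X\to\Y\to\cZ$ be maps of cubes.
\begin{enumerate}
\item If $\X\to\cZ$ is $c$-cartesian and $\Y\to\cZ$ is $(c+1)$-cartesian, then $\X\to\Y$ is $c$-cartesian.
\item $\X\to\Y$ is $c$-cartesian if and only if, for each point of the initial space of $\Y$, the resulting cube of homotopy fibers is $c$-cartesian.
\end{enumerate}
\end{proposition}

\section{Heuristic understanding of the models in dimension three}

This section is motivation and is not used in the proofs.

A point of the strict totalization is a path together with a direction for each of its secants. Asking the secants of a curve in Euclidean space to lie close to prescribed directions is a convex condition, and it forces the curve to be embedded. So such a point should determine a knot up to a contractible choice.

After fibrant replacement the directions are compatible only up to homotopy, and tying a local knot becomes an invertible operation. For actual knots it is invertible when the light bulb trick unties the local knot. In every other case we obstruct invertibility by counting representations of knot groups.

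The same invertibility turns concordances of closed braids into isotopies. Let $G$ be cyclic of order $15$. Its rotation actions on $S^2$ of weights $1$ and $11$ are not conjugate. Their restrictions to each Sylow subgroup are conjugate, and homotopy theory over $BG$ sees one prime at a time. This lets us join orbits of the two actions by an equivariant string link which exists only in the model. The two actions then give closed braids in $S^1\times S^2$ which the model cannot tell apart.

\section{The cosimplicial model without fibrant replacement}

\begin{theorem}\label{T:strict}
For $M$ of any dimension, the evaluation map $ev\colon\E\to\Tot\C^\bullet\la M\ra$ is a homotopy equivalence.
\end{theorem}

The knots of constant speed are a deformation retract of the space of $C^1$ knots with nowhere vanishing derivative. In this section we let $\E$ denote the larger space.

\subsection{Identifying the totalization}

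The cosimplicial space is defined using an embedding of $M$ in some $\R^{N+1}$, and does not depend on that choice \cite[Section~4]{Si}. We embed $M$ neatly as a closed subset of a half-space $\HH$. Fix a smooth map $r\colon\HH\to\R^{N+1}$ which retracts a neighborhood of $M$ in $\HH$ onto $M$. If $M$ is a cube, one may take $\HH=M$ and $r$ the inclusion.

A point of the $n$th space $C'_n\la M,\partial\ra$ of $\C^\bullet\la M\ra$ consists of points $x_i\in M$ and unit vectors $u_{ij}$, for $0\leq i\leq j\leq n+1$. The vector $u_{ii}$ is tangent to $M$ at $x_i$, with $u_{00}=v_0$ and $u_{n+1,n+1}=v_1$. The remaining coordinates form a limit of configurations of distinct points $y_0=x_0,x_1,\dots,x_{n+1}=y_1$ of $M$ in which $u_{ij}$ is the direction of $x_j-x_i$. The structure maps reindex these coordinates along maps which preserve the order and the two extreme indices. The structure maps of $\Delta^\bullet$ reindex the coordinates $0=t_0\leq\dots\leq t_{n+1}=1$ in the same way.

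Given a natural transformation $(f_n)$ from $\Delta^\bullet$ to $\C^\bullet\la M\ra$, put $\gamma(t)=x_1(f_1(t))$ and $u(s,t)=u_{12}(f_2(s,t))$. Reindexing along $(0,i,n+1)$ and $(0,i,j,n+1)$ shows that
\begin{equation}\label{E:tot}
f_n(t_1,\dots,t_n)=\big(\gamma(t_i),\,u(t_i,t_j)\big)_{0\leq i\leq j\leq n+1}.
\end{equation}
So $\Tot=\Tot\C^\bullet\la M\ra$ is the space of pairs $z=(\gamma,u)$ of continuous maps $\gamma\colon I\to M$ and $u\colon\Delta^2\to S^N$ for which the right side of \eqref{E:tot} always lies in $C'_n\la M,\partial\ra$. It is metrized by the larger of the two uniform distances, where distance in $S^N$ is the angle. The map $ev$ sends a knot to itself together with its unit secants.

\subsection{Approximating by knots}

For a $C^1$ map $f\colon I\to\R^{N+1}$ and $s<t$, let $Df(s,t)=(f(t)-f(s))/(t-s)$, and let $Df(t,t)=f'(t)$. The function $Df$ is continuous on $\Delta^2$, and $f$ is an embedding exactly when $Df$ has no zeros.

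\begin{definition}
For $z=(\gamma,u)\in\Tot$ and $0<\varepsilon\leq1$, let $\Ap(z,\varepsilon)$ be the set of $C^1$ maps $f\colon I\to\HH$ from $y_0$ to $y_1$ such that
\begin{enumerate}
\item $f'(0)$ and $f'(1)$ are positive multiples of $v_0$ and $v_1$;
\item $|f(t)-\gamma(t)|<\varepsilon$ for all $t$;
\item $Df(s,t)$ is non-zero and makes an angle less than $\varepsilon$ with $u(s,t)$, for all $s\leq t$.
\end{enumerate}
\end{definition}

This set is convex. For fixed $f$, the pairs $(z,\varepsilon)$ with $f\in\Ap(z,\varepsilon)$ form an open set.

\begin{lemma}\label{L:nonempty}
The set $\Ap(z,\varepsilon)$ is not empty.
\end{lemma}

\begin{proof}
Take $n$ large and put $h=1/(n+1)$. Evaluate \eqref{E:tot} at $n$ equally spaced parameters including $0$ and $1$, and approximate the result closely by a configuration of distinct points of $M$. Insert $y_0+\delta v_0$ after its first point and $y_1-\delta v_1$ before its last, with $\delta>0$ very small. Since $\gamma$ and $u$ are uniformly continuous, we obtain points $y_0=x_0,\dots,x_{n+1}=y_1$ of $\HH$ with the following property. If $|s-ih|\leq2h$, then $|x_i-\gamma(s)|<\varepsilon$. If in addition $i<j$, $s\leq t$ and $|t-jh|\leq2h$, then $x_j-x_i$ lies in the open cone of angle $\varepsilon$ about $u(s,t)$.

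For $1\leq i\leq n+1$ choose a smooth non-decreasing function $\phi_i\colon I\to I$ which fixes $0$ and $1$, takes the value $\frac12$ at $(i-\frac12)h$, and has positive derivative exactly at the points within distance less than $h$ of $(i-\frac12)h$. Then $\phi_i\geq\phi_{i+1}$. Let $i(s,\lambda)$ be the number of $i$ with $\phi_i(s)>\lambda$, and define
$$f(s)=y_0+\sum_i\phi_i(s)(x_i-x_{i-1})=\int_0^1x_{i(s,\lambda)}\,d\lambda.$$
The first expression gives (1), and it gives (3) for $s=t$. For $0<\lambda<1$ we have $|s-i(s,\lambda)h|\leq2h$, so the second expression gives (2) and shows that $f$ maps to $\HH$. For $s<t$ we have $i(s,\lambda)\leq i(t,\lambda)$, and the inequality is strict on a set of positive measure because $\sum\phi_i$ is strictly increasing. So $f(t)-f(s)$ lies in the required cone.
\end{proof}

\begin{lemma}\label{L:retract}
Fix $z$. If $\varepsilon$ is small enough, then $r\circ f\in\E$ for all $f\in\Ap(z,\varepsilon)$. Moreover $ev(r\circ f)\to z$, uniformly in $f$, as $\varepsilon\to0$.
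\end{lemma}

\begin{proof}
For small $\varepsilon$ the map $r\circ f$ takes values in $M$, is close to $\gamma$, and satisfies the conditions at the endpoints. For $a,b\in\HH$ let $B(a,b)=\int_0^1dr_{a+\lambda(b-a)}\,d\lambda$. Then
$$D(r\circ f)(s,t)=B(f(s),f(t))\,Df(s,t).$$
If $a,b\in M$, then $B(a,b)$ fixes $b-a$. Passing to limits of configurations, $B(\gamma(s),\gamma(t))$ fixes $u(s,t)$ for $s<t$, and by continuity for $s=t$. Hence $D(r\circ f)/|Df|$ tends uniformly to $u$ as $\varepsilon\to0$. In particular it has no zeros once $\varepsilon$ is small.
\end{proof}

\subsection{Assembling the homotopy inverse}

\begin{proof}[Proof of Theorem~\ref{T:strict}]
By Lemma~\ref{L:nonempty}, openness and convexity, a partition of unity on $\Tot\times(0,1]$ gives curves $F(z,\varepsilon)\in\Ap(z,\varepsilon)$ which vary continuously in the $C^1$ topology.

If $z'$ is within $\varepsilon$ of $z$, then $\Ap(z',\varepsilon)\subset\Ap(z,2\varepsilon)$. So Lemma~\ref{L:retract} and a second partition of unity give a continuous function $\varepsilon(z)>0$ such that $r$ carries $\Ap(z,\varepsilon(z))$ into $\E$. Put $\kappa(z)=r\circ F(z,\varepsilon(z))$.

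By the same inclusion and lemma, the maps $z\mapsto ev(r\circ F(z,\lambda\varepsilon(z)))$ for $0<\lambda\leq1$ extend continuously by the identity at $\lambda=0$. Thus $ev\circ\kappa$ is homotopic to the identity. If $\theta$ is a knot and $z=ev(\theta)$, then $\theta$ and $F(z,\varepsilon(z))$ both lie in $\Ap(z,\varepsilon(z))$. Applying $r$ to the segment between them gives a homotopy from the identity to $\kappa\circ ev$.
\end{proof}

\section{The cutting method and formal knots}\label{S:cutting}

From now on ambient manifolds have dimension three. We study $AM_\infty(M)$ through Goodwillie's punctured knots, which we also need for circles and string links.

Let $L$ be a one-manifold with finitely many components, with a fixed germ of an embedding in $M$ along $\partial L$. For an open set $U\supset\partial L$ with finitely many components, let $E(U)=E(U,M)$ be the space of neat embeddings of $U$ with this germ. Let $\T(U)=\T(U,M)$ be the homotopy limit of Weiss's tower $T_cE(U)$. We call its points formal embeddings. We use the following standard facts \cite[Sections 6 and 10]{We}, \cite{BW}, where $A_J=\bigcup_{j\in J}A_j$.

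\begin{proposition}\label{P:weiss}
\begin{enumerate}
\item If $U$ has no compact component, then $E(U)\to\T(U)$ is a weak equivalence. So is the evaluation $E(U)\to C'_T({\rm Int}\,M)$, where $T$ has one point in each component of $U$ which misses $\partial L$.
\item If $A_1,\dots,A_m$ are disjoint finite subsets of $U-\partial L$ and $m>c$, then $T_cE(U)\to\holim_{\emptyset\neq J\subset\m}T_cE(U-A_J)$ is a weak equivalence.
\end{enumerate}
\end{proposition}

\begin{definition}
A cutting sequence $A$ is a sequence $A_1,A_2,\dots$ of disjoint finite subsets of $L-\partial L$, each of which meets every compact component of $L$. Let $P(A)=\holim_JE(L-A_J)$, where $J$ runs over the non-empty finite sets of positive integers.
\end{definition}

Letting $m$ and $c$ tend to infinity, we get weak equivalences
$$\T(L)\longrightarrow\holim_J\T(L-A_J)\longleftarrow P(A).$$
They are compatible with the maps from $E(L)$ and with enlarging the sets $A_j$. Any two cutting sequences are joined by a zig-zag of enlargements, through a third sequence disjoint from both. For $L=I$, the space $P(A)$ is the limit of the tower of punctured knots. So \cite[Theorem~5.4]{Si}, which has no hypothesis on dimension, identifies $ev_\infty$ with the map $E(I,M)\to\T(I,M)$.

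Suppose that $(L,M)$ is obtained by gluing $(L_1,M_1)$ to $(L_2,M_2)$ along parts of their boundaries, with matching germs. Gluing embeddings for each $J$ gives a map $P(A^1)\times P(A^2)\to P(A^1\cup A^2)$, where the union is taken term by term. These maps are associative and commute with enlargement. In this way formal embeddings can be glued. The next lemma extends the fact that the finite stages for the cube are grouplike \cite{BCKS}.

\begin{lemma}\label{L:invert}
Let $L_2$ be a union of arcs. Suppose that $M_1$ is a collar attached to a compact subsurface of $\partial M_2$, and that $L_1$ is a collar attached to the endpoints of $L_2$ in that subsurface. Then gluing on any formal embedding $\gamma$ of $L_1$ in $M_1$ gives a weak equivalence $\T(L_2,M_2)\to\T(L,M)$.
\end{lemma}

\begin{proof}
Represent $\gamma$ in $P(A^1)$. The gluing map factors as
$$\holim_{J}E(L_2-A^2_J,M_2)\to\holim_J\holim_{J'}E(L-A^1_{J'}-A^2_J,M)\to P(A^1\cup A^2),$$
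where the second map restricts to $J'=J$. By Proposition~\ref{P:weiss}, the inner homotopy limit receives a weak equivalence from $E(L-A^2_J,M)$. As $A^2$ is a cutting sequence for $L$, the second map is a weak equivalence.

Fix $J$, and let $V$ be the union of the components of $L_2-A^2_J$ which miss $\partial L_2$. Restriction to $V$ identifies the $J$th term of the first map with the inclusion $E(V,M_2)\to E(V,M)$. This is a weak equivalence since $M_1$ is a collar.
\end{proof}

\begin{lemma}\label{L:reparam}
Let $L$ be compact. A diffeomorphism of $L$ which is isotopic to the identity, relative to a neighborhood of $\partial L$, acts trivially on $\pi_0\T(L)$.
\end{lemma}

\begin{proof}
It is a product of diffeomorphisms supported in small intervals. For each factor choose $A$ outside the interval. An isotopy supported in the interval then acts continuously on $P(A)$.
\end{proof}

The following is an elementary case of isotopy extension for embedding calculus \cite[Theorem~6.1]{KnK}.

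\begin{lemma}\label{L:fiber}
Let $D$ be a closed arc in the interior of a connected $L$. Let $M_0$ be obtained from a three-manifold $N$ by removing an open ball, and embed $D$ as a diameter of that ball. There is a map of homotopy fiber sequences
$$
\begin{CD}
E(L-{\rm Int}\,D,M_0)@>>>E(L,N)@>>>\Emb(D,{\rm Int}\,N)\\
@VVV @VVV @|\\
\T(L-{\rm Int}\,D,M_0)@>>>\T(L,N)@>>>\Emb(D,{\rm Int}\,N).
\end{CD}
$$
\end{lemma}

\begin{proof}
Choose $A$ disjoint from $D$. By the isotopy extension theorem, the top row is a homotopy fiber sequence, and it remains one when $A_J$ is removed from $L$. Take the homotopy limit over the contractible poset of all $J$.
\end{proof}

\section{The mapping space model in dimension three}

\begin{theorem}\label{T:class}
For a compact three-manifold $M$ the following are equivalent.
\begin{enumerate}
\item The map $ev_\infty\colon\E\to AM_\infty(M)$ is a weak equivalence.
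\item It is bijective on $\pi_0$.
\item It is injective on $\pi_1$ at every base point.
\item One of $y_0,y_1$ lies on a two-sphere component of $\partial M$ which does not contain the other.
\end{enumerate}
\end{theorem}

We call (4) the light bulb condition. With \cite[Theorem~5.5]{Si} in dimensions four and higher and \cite[Theorem~A]{KrK} for surfaces, we obtain the exact range of Sinha's theorem for compact manifolds.

\begin{corollary}
Let $M$ be compact of dimension at least two. Then $ev_\infty$ is a weak equivalence if and only if $\dim M\neq3$ or the light bulb condition holds.
\end{corollary}

\subsection{Finding a knot with an essential meridian}

Let $Q=SL_2(\F_5)$ and $q=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Recall that $H_1(Q)=H_2(Q)=0$ and that $q$ normally generates $Q$. The diagonal matrix $d$ with entries $2,3$ conjugates $q$ to $q^{-1}$. Thus $q=[d,q^2]=(q^3)^2$ is both a commutator and a square.

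Let $\tau$ be the long trefoil. Its group $\langle a,b\mid aba=bab\rangle$ has two homomorphisms to $Q$ which send the meridian $a$ to $q$. One sends $b$ to $q$ and has cyclic image. The other sends $b$ to $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ and is onto. By van Kampen's theorem, the group of $\tau\#K$ is the pushout of the groups of $\tau$ and $K$ along their meridians. So a homomorphism $\pi_1(M-K)\to Q$ sending the meridian to $q$ extends over a new trefoil summand in both of these ways.

\begin{lemma}\label{L:rep}
If the light bulb condition fails, there are a knot $K$ in $M$ and a homomorphism $\pi_1(M-K)\to Q$ which sends a meridian to $q$.
\end{lemma}

\begin{proof}
If $y_0$ and $y_1$ lie on the same boundary component, take $K$ parallel to the boundary. Intersection with its spanning disk is a homomorphism to $\Z$ which sends the meridian to a generator.

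Otherwise they lie on distinct components $\Sigma_0$ and $\Sigma_1$, neither of which is a sphere. Let $Y=BQ\cup_qD^2$. This space is simply connected, and the collapse $c\colon Y\to S^2$ is an isomorphism on $H_2$ and hence on $\pi_2$. So $c$ has a right homotopy inverse $s$, and $c$ induces a bijection on homotopy classes of maps from any closed surface.

Let $f\colon M\to S^2$ be the Pontryagin--Thom collapse of a framed arc from $y_0$ to $y_1$. On $\Sigma_i$ it collapses the complement of a disk about $y_i$, and on the other boundary components it is constant. In the fundamental group of the complement of this disk, the boundary is a non-empty product of commutators, or of squares, of distinct free generators. Since $q^{\pm1}$ is a commutator and a square, $f|_{\Sigma_i}$ lifts through $c$ to a map $\Sigma_i\to Y$ which takes that complement into $BQ$. The lift is homotopic to $s\circ f|_{\Sigma_i}$.

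Deform $s\circ f$ so that it agrees with these lifts, is constant in $BQ$ on the other boundary components, and is transverse to the center of $D^2$. The preimage of the center is a tangle $K'$ consisting of an arc from $y_0$ to $y_1$ and some circles. We get a homomorphism $\rho\colon\pi_1(M-K')\to Q$ which sends all meridians to conjugates of $q$. After tying a trefoil in the arc we may assume that $\rho$ is onto.

We remove the circles by band sums, as in Johnson's construction of homomorphs of knot groups \cite{Jo}. Since $\rho$ is onto, any circle can be joined to the arc by a path along which their two meridians have the same image. A ball about this path meets $K'$ in two strands. For suitable orientations of the strands, $\rho$ factors on this ball through the total linking number with them. Replace the strands by their oriented band sum. The linking number is unchanged on the boundary of the ball, so $\rho$ extends over the new complement. There is now one circle fewer.
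\end{proof}

\subsection{Proving the equivalences}

\begin{proof}[Proof of Theorem~\ref{T:class}]
Clearly (1) implies (2) and (3).

Assume (4), with $y_1$ on the sphere, say. Cap off this sphere to obtain $N$, and apply Lemma~\ref{L:fiber} with $L=[0,3)$ and $D=[1,2]$. The middle vertical map is a weak equivalence by Proposition~\ref{P:weiss}(1), so the left one is as well. Discarding the collar $[2,3)$ changes neither its source nor its target up to weak equivalence. This proves (1).

Now assume that (4) fails, and take $K$ from Lemma~\ref{L:rep}. By Lemma~\ref{L:invert}, tying a trefoil near $y_0$ is a bijection of $\pi_0\T(I,M)$. If (2) held, it would be a bijection of $\pi_0\E$. For each $m$, the knot $K$ would then be the sum of $m$ trefoils and some knot $K_m$. Restrict the homomorphism of Lemma~\ref{L:rep} to the group of $K_m$, and extend it over each trefoil in two ways. This gives at least $2^m$ homomorphisms $\pi_1(M-K)\to Q$ for every $m$. That is impossible for a finitely generated group, so (2) fails.

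For (3) we use Schubert's loop of long knots based at $\tau\#\tau$, which shrinks one summand and slides it through the other; see \cite{Bu}. A loop of knots induces an automorphism of the knot group, which is trivial if the loop is null-homotopic. The automorphism induced by this loop carries the group of each summand to a conjugate of the group of the other. Let $\omega$ be the commutator of the two loops at $\tau\#\tau\#\tau$ which exchange adjacent summands. It permutes the three summands cyclically. The group of $\tau\#\tau\#\tau\#K$ has a homomorphism to $Q$ which is onto on the first trefoil and cyclic on the other two. So $\omega\#K$ induces a non-trivial automorphism, and is essential in $\E$.

On the other hand, write $\T=\T(I,I^3)$. Gluing gives a homomorphism
$$\pi_1(\T,\tau)\times\pi_1(\T,\tau\#\tau)\to\pi_1(\T,\tau\#\tau\#\tau).$$
By Lemma~\ref{L:invert} each factor maps onto the target, which is therefore abelian. So $\omega$ is null-homotopic in $\T$, and $\omega\#K$ is null-homotopic in $\T(I,M)$. Thus (3) fails.
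\end{proof}

\section{Homotopy fixed points of configuration spaces}\label{S:fixed}

This section proves the connectivity estimate needed in the next. Let $R(\alpha)$ be the rotation of $S^2={\mathbb C}\cup\infty$ given by multiplication by $e^{2\pi i\alpha}$. It also acts on $S^2\times I$ and on the interior $W=S^2\times(0,1)$. Fix coprime integers $n\geq2$ and $k$, and let $G=\Z/n$, with generator $g$.

\begin{definition}
For $J\subset\m$ let $Z(J)=C'_{G\times J}(W)$, with the $G$-action
$$(gz)(s,t)=R(-k/n)\,z(s+1,t).$$
\end{definition}

These spaces are simply connected and have the equivariant homotopy type of finite complexes. We give them compatible $G$-fixed base points, with underlying points $w_{s,t}\in S^2\times\{\frac12\}$.

\begin{theorem}\label{T:cartesian}
For $m\geq1$, the cube of forgetful maps $J\mapsto Z(\m-J)^{hG}$ is $m$-cartesian.
\end{theorem}

Homotopy fixed points do not preserve connectivity in general. We use the following form of the Sullivan conjecture.

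\begin{theorem}[Carlsson \cite{Ca}, Lannes \cite{La}]\label{T:sullivan}
If $H$ is a finite $p$-group and $Z$ is a finite $H$-complex, the natural map $(Z^H)^\wedge_p\to(Z^\wedge_p)^{hH}$ is a weak equivalence.
\end{theorem}

\subsection{Reducing to homotopy groups}

Let $\Psi$ be a functor from based $G$-spaces to based spaces which preserves underlying weak equivalences. Let $N_i\Psi\subset\pi_i\Psi Z(\m)$ be the intersection of the kernels of the $m$ maps which forget one block $G\times\{t\}$. For the underlying space functor we write $N_i$.

\begin{lemma}\label{L:split}
Suppose that all $\Psi Z(J)$ are connected. Then the total fiber of the cube $J\mapsto\Psi Z(\m-J)$ is connected and has homotopy groups $N_i\Psi$. The cube is $m$-cartesian if this total fiber is $(m-1)$-connected.
\end{lemma}

\begin{proof}
For $t\notin J$, the configurations in $Z(J)$ which avoid the upward vertical rays from the points $w_{s,t}$ form a weakly equivalent $G$-subspace. Over it, adding the $t$th block of the base point is a section of $Z(J\cup t)\to Z(J)$. The section is based and equivariant, and it commutes with forgetting other blocks. So when we take homotopy fibers in one direction after another, every map that occurs is a map of connected spaces which is split onto on homotopy groups. This proves the first claim. The second follows from Proposition~\ref{P:cubes}(2).
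\end{proof}

For a subgroup $H$ of $G$, let $W_H$ be the part of $W$ on which $H$ acts freely. It is homotopy equivalent to $S^2$ if $H$ is trivial, and to $S^1$ otherwise. Let $O_H(T)\subset C'_T(W_H)$ be the connected space of configurations whose points lie in distinct $H$-orbits. Choosing coset representatives identifies $Z(J)^H$ with $O_H(G/H\times J)$.

\begin{lemma}\label{L:brunnian}
Let $\Theta$ be the identity functor or $p$-completion, and let $T$ be partitioned into $m$ blocks. Suppose that a non-trivial element $\alpha\in\pi_i\Theta O_H(T)$ is killed by forgetting any one block. Then $i\geq m$. If $i=m$, then $\alpha$ has non-trivial image in $\pi_i\Theta O_H(T')$ for some $T'\subset T$ with exactly one element in each block.
\end{lemma}

\begin{proof}
Choose a minimal $T'\subset T$ for which the image $\alpha'$ of $\alpha$ is non-trivial. It meets every block, and $\alpha'$ is killed by forgetting any one point. Let $T'$ have $e+1$ elements. It is enough to prove that $i\geq e+1$, and we may assume $e\geq1$.

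Forgetting one point is a fibration, with a section up to homotopy as above. Since $W$ is parallelizable, the fiber is $F\times S^2$, where $F$ is $W_H$ with $e$ orbits removed. The fundamental group of the base acts trivially on the homology of the fiber. Indeed, for trivial $H$ the base is simply connected. Otherwise $H_1(F)=H_1(W_H)$, and $H_2(F)$ is generated by small spheres about the punctures, each of which returns to itself. So $\Theta$ preserves this fibration \cite[II.5.1]{BK}. The same holds for subsets of $T'$.

It follows that $\alpha'$ comes from a non-trivial element of $\pi_i\Theta F$ which dies when any one orbit is filled in. Now $F\simeq Y_0\vee Y_1\vee\dots\vee Y_e$, where $Y_0\simeq W_H$ and each other $Y_j$ is a wedge of two-spheres. Filling in the $j$th orbit collapses $Y_j$.

Model the $Y_j$ by reduced simplicial sets, with no non-degenerate edges for $j\geq1$, and let $\Lambda_j$ be their Kan loop groups. Then $\Lambda_j$ is trivial in degree zero for $j\geq1$. We have $\pi_i\Theta F=\pi_{i-1}\Lambda$ naturally, where $\Lambda$ is the free product of the $\Lambda_j$, completed degreewise at $p$ if $\Theta$ is completion \cite[IV.4]{BK}. The collapses are commuting idempotent endomorphisms of $\Lambda$. So our element comes from $\pi_{i-1}\Lambda'$, where $\Lambda'$ is the intersection of their kernels.

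Give each free factor its own simplicial index. This exhibits $\Lambda'$ as the diagonal of an $(e+1)$-fold simplicial group which is trivial whenever one of its last $e$ indices is zero. Applying the spectral sequence of a bisimplicial group \cite{Qu} $e$ times gives $\pi_j\Lambda'=0$ for $j<e$. Hence $i-1\geq e$.
\end{proof}

\subsection{Realizing invariant classes}

\begin{lemma}\label{L:norm}
Every $G$-invariant element $\alpha$ of $N_m$ comes from an element of $\pi_m(Z(\m)^G)$ which is killed by forgetting any one block.
\end{lemma}

\begin{proof}
For $m=1$ the group is zero, so let $m\geq2$. For a function $f\colon\m\to G$, let $p_f$ retain only the points labeled $(f(t),t)$. By Lemma~\ref{L:brunnian}, an element of $N_m$ is determined by its images under the $p_f$. An invariant element is determined by those with $f(m)=0$, and we consider only such $f$.

As in the last proof, $p_f(\alpha)$ comes from $\pi_m$ of $W-\{w_{f(t),t}\}_{t<m}$, and it dies when any puncture is filled in. This space is a wedge of two-spheres. By Hilton's theorem \cite{Hi}, $p_f(\alpha)$ is an integer combination of iterated Whitehead products of the $m-1$ small spheres about the punctures, in which each of them occurs once.

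The fiber of $Z(\m)^G\to Z(\underline{m-1})^G$ is $(W_G-\{w_{s,t}\}_{s\in G,\,t<m})\times S^2$, by recording the point labeled $(0,m)$. In this fiber form the same combination of Whitehead products of small spheres about the $w_{f(t),t}$, joined to the base point by any paths. The resulting class $\alpha_f\in\pi_m(Z(\m)^G)$ is killed by forgetting any block. We have $p_f(\alpha_f)=p_f(\alpha)$. For $f'\neq f$ we have $p_{f'}(\alpha_f)=0$, since one of the small spheres then bounds a ball. So $\sum_f\alpha_f$ maps to $\alpha$.
\end{proof}

\subsection{Assembling the primes}

\begin{proof}[Proof of Theorem~\ref{T:cartesian}]
The arithmetic square \cite[VI.8]{BK} of $Z=Z(J)$ is functorial, so it gives a homotopy pullback
$$
\begin{CD}
Z^{hG}@>>>\prod_p\Psi_pZ\\
@VVV @VVV\\
\Psi_0Z@>>>\Psi'Z,
\end{CD}
$$
where $\Psi_0Z=(Z_\Q)^{hG}$, $\Psi_pZ=(Z^\wedge_p)^{hG}$ and $\Psi'Z=((\prod_pZ^\wedge_p)_\Q)^{hG}$. Let $B=(N_m)^G$, a finitely generated abelian group.

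For $\Psi_0$, for $\Psi'$, and for $\Psi_p$ with $p\nmid n$, we are taking homotopy fixed points of a simply connected space on whose homotopy groups $n$ is invertible. The result is simply connected, and its homotopy groups are the invariants. By Lemma~\ref{L:brunnian} with $H$ trivial, $N_i\Psi=0$ for $i<m$ in these cases. The groups $N_m\Psi$ are respectively $B\otimes\Q$, $B\otimes\widehat\Z\otimes\Q$ and $B\otimes\Z_p$.

Let $p$ divide $n$, and let $H$ be the Sylow $p$-subgroup. By Theorem~\ref{T:sullivan},
$$\Psi_pZ\simeq\big((Z^H)^\wedge_p\big)^{h(G/H)}.$$
The space $Z^H$ is connected and of finite type. So the spaces $(\F_p)_sZ^H$ are connected and their homotopy groups are finite $p$-groups. The order of $G/H$ is prime to $p$, so its cohomology in these groups is trivial in positive degrees, including non-abelian $H^1$. It follows that $\Psi_pZ$ is connected, with
$$\pi_i\Psi_pZ=\lim_s\big(\pi_i(\F_p)_sZ^H\big)^{G/H}=\big(\pi_i(Z^H)^\wedge_p\big)^{G/H}.$$
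Lemma~\ref{L:brunnian} now gives $N_i\Psi_p=0$ for $i<m$. The group $N_m\Psi_p$ is profinite and maps continuously to $B\otimes\Z_p$. Its image is closed, and by Lemma~\ref{L:norm} it contains the image of $B$. So this map is onto.

Each $Z(J)^{hG}$ is a homotopy pullback of connected spaces over a simply connected space, and so is connected. Let $\Phi$ be the total fiber of the cube in the theorem. It is the homotopy pullback of the total fibers for the other three corners, and these are $(m-1)$-connected by Lemma~\ref{L:split}. Thus $\pi_i\Phi=0$ for $i<m-1$, and $\pi_{m-1}\Phi$ is the cokernel of
$$(B\otimes\Q)\oplus(B\otimes\widehat\Z)\to B\otimes\widehat\Z\otimes\Q.$$
This is zero because $\Q+\widehat\Z=\widehat\Z\otimes\Q$. Lemma~\ref{L:split} completes the proof.
\end{proof}

\section{Knots which the mapping space model does not distinguish}

\begin{theorem}\label{T:noninj}
Let $M$ be a compact three-manifold which has $S^1\times S^2$ as a connected summand, and for which the light bulb condition fails. Then there are arbitrarily large sets of pairwise non-isotopic knots in $M$ whose images lie in a single path component of $AM_\infty(M)$.
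\end{theorem}

For manifolds with such a summand, injectivity on $\pi_0$ can therefore be added to the conditions of Theorem~\ref{T:class}. The examples are built from torus knots. For $l$ prime to $n$, define
$$K_l\colon\R/n\Z\to S^2\times\R/\Z,\qquad K_l(t)=(e^{2\pi ilt/n},t).$$

\begin{theorem}\label{T:closed}
Let $k$ and $l$ be prime to $n$ and congruent modulo two. Suppose that every prime power dividing $n$ divides $(l-k)/2$ or $(l+k)/2$. Then $K_k$ and $K_l$ lie in the same path component of $\T(S^1,S^2\times S^1)$.
\end{theorem}

For example, $(n,k,l)$ may be $(12,1,7)$ or $(15,1,11)$. We first set up a groupoid of formal string links. We then show that $K_k$ and $K_l$ are closures of braids which are conjugate in it. Finally we distinguish the knots by their groups.

\subsection{Closing up formal string links}

Let $X$ be the space of injections $G\to S^2$. For $x,y\in X$, let $\cS(x,y)$ be $\pi_0\T(G\times I,S^2\times I)$, taken with vertical germs at $x$ in $S^2\times0$ and at $y$ in $S^2\times1$. A path in $X$ is a braid, and gives an element of such a set.

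Define a product $\cS(x,y)\times\cS(y,z)\to\cS(x,z)$ by stacking, and then rescaling source and target by a diffeomorphism $[0,2]\to I$ which is a translation near each end. By Lemma~\ref{L:reparam} it is independent of this choice and is associative. By Lemma~\ref{L:invert}, multiplication by any element on either side is bijective. The trivial braids are idempotent, so they are units. Hence $\cS$ is a groupoid.

Let $\sigma$ relabel configurations and formal string links, by $(\sigma x)(s)=x(s+1)$. Identifying $(s,1)$ with $(s+1,0)$ turns $G\times I$ into $\R/n\Z$. So gluing the two ends, for each $J$, defines a closure map
$$\cl\colon\cS(x,\sigma x)\to\pi_0\T(\R/n\Z,S^2\times\R/\Z).$$
Let $x_l(s)=e^{2\pi ils/n}$, and let $\delta_l$ be the braid $\theta\mapsto R(l\theta/n)x_l$ from $x_l$ to $\sigma x_l$. Its closure is $K_l$.

\begin{lemma}\label{L:trace}
\begin{enumerate}
\item If $\alpha\in\cS(x,y)$ and $\beta\in\cS(y,\sigma x)$, then $\cl(\alpha\cdot\beta)=\cl(\beta\cdot\sigma\alpha)$.
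\item If $\gamma_\theta$ is a path of formal string links whose lower and upper ends trace out braids $\alpha$ and $\beta$, then $\alpha\cdot\gamma_1=\gamma_0\cdot\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two closures in (1) differ by orientation-preserving reparametrizations of the circles $\R/n\Z$ and $\R/\Z$. The first acts trivially by Lemma~\ref{L:reparam}, and the second is realized by an isotopy of the target. For (2), the path $\alpha|_{[0,\theta]}\cdot\gamma_\theta\cdot\beta|_{[\theta,1]}$ has fixed ends and joins the two products.
\end{proof}

\subsection{Constructing an equivariant formal string link}

Choose $0<a_1<a_2<\dots<1$. For an open set $U\subset I$ containing $0$, let $\widetilde E(U)$ be the space of neat embeddings $G\times U\to S^2\times I$ which are vertical near $\partial I$ and have lower end $x_k$. If $1\in U$, the upper end may be any point of $X$. The formula of Section~\ref{S:fixed} defines actions of $G$ on $\widetilde E(U)$ and on $X$, since $R(-k/n)\sigma$ fixes $x_k$.

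Let $\widetilde P\to X$ be the fiberwise homotopy limit of the bundles $\widetilde E(I-a_J)\to X$. It is a $G$-equivariant fibration whose fiber over $y$ is the space of formal string links from $x_k$ to $y$. As the indexing poset is contractible, $\widetilde P$ is weakly equivalent to the ordinary homotopy limit.

\begin{proposition}\label{P:lift}
Every $G$-map $EG\to X$ lifts to a $G$-map $EG\to\widetilde P$.
\end{proposition}

\begin{proof}
Let $\widetilde P_m=\holim_{\emptyset\neq J\subset\m}\widetilde E(I-a_J)$, so that $\widetilde P_1\simeq X$. It suffices to show that each $\widetilde P_{m+1}^{hG}\to\widetilde P_m^{hG}$ is onto on $\pi_0$, for then any point lifts successively to the limit of the tower. The map $\widetilde P_{m+1}\to\widetilde P_m$ is a homotopy pullback of
$$\widetilde E(I-a_{m+1})\to\holim_{\emptyset\neq J\subset\m}\widetilde E(I-a_J-a_{m+1}).$$
Discarding the upper collar, but remembering its end, is an equivariant weak equivalence from $\widetilde E(I-a_J-a_{m+1})$ to $\widetilde E([0,a_{m+1})-a_J)\times X$. So we must show that the cube $J\mapsto\widetilde E([0,a_{m+1})-a_J)^{hG}$ is $0$-cartesian.

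We trade puncturing for forgetting one direction at a time, much as in the description of the layers in \cite{Ko}. For $0\leq j\leq m$ put
$$U_j(J)=\big([0,a_{j+1})-a_J\big)\cup\bigcup_{j<t\leq m,\ t\notin J}(a_t,a_{t+1}),\qquad\X_j(J)=\widetilde E(U_j(J))^{hG}.$$
The cube in question is $\X_m$. By Proposition~\ref{P:weiss}(1), $\X_0$ is equivalent to the cube of Theorem~\ref{T:cartesian}, so it is $m$-cartesian. For $j\geq1$ and $j\notin J$ we have
$$U_j(J)\supset U_j(J\cup j)=U_{j-1}(J)\supset U_{j-1}(J\cup j),$$
and the composite inclusion only shortens one component. Thus $\X_j$ and $\X_{j-1}$ are composable maps of $(m-1)$-cubes whose composite is a weak equivalence. By Proposition~\ref{P:cubes}(1) and induction, $\X_j$ is $(m-j)$-cartesian.
\end{proof}

The homotopy fixed point to which we apply this comes from a representation sphere of the kind used by Conner and Floyd \cite{CF}.

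\begin{proof}[Proof of Theorem~\ref{T:closed}]
Let the unit quaternions $S^3$ act on $S^2$ by rotations, with $e^{\pi i\alpha}$ acting as $R(\alpha)$. Let $g$ act on $S^3$ by $u\mapsto e^{-\pi ik/n}ue^{\pi il/n}$. This makes $S^3$ the unit sphere in the sum of the complex characters of $G$ of weights $(l-k)/2$ and $-(l+k)/2$. The map $S^3\to X$ given by $u\mapsto ux_l$ is equivariant.

By hypothesis each Sylow subgroup $G_p$ has a fixed point in $S^3$. So the bundle $EG\times_GS^3\to BG$ has a section over $\bigvee_pBG_p$. The map from this wedge to $BG$ is an integral homology equivalence, and $G$ acts trivially on $\pi_*S^3$. Hence all obstructions to extending the section vanish, and there is a $G$-map $\varphi\colon EG\to S^3$.

Take a model of $EG$ whose one-skeleton is the orbit of an edge $e_\theta$ running from $e_0$ to $e_1=ge_0$. Since $S^3$ is simply connected, we may deform $\varphi$ so that $\varphi(e_\theta)=e^{\pi i(l-k)\theta/n}$. By Proposition~\ref{P:lift}, the map $e\mapsto\varphi(e)x_l$ lifts to a $G$-map $\psi\colon EG\to\widetilde P$. Put
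$$\gamma_\theta=R(k\theta/n)\,\psi(e_\theta).$$
This is a path of formal string links with $\gamma_1=\sigma\gamma_0$. Its lower end traces out $\delta_k$ and its upper end traces out $\delta_l$. By Lemma~\ref{L:trace} we have $\delta_k\cdot\sigma\gamma_0=\gamma_0\cdot\delta_l$, and therefore
$$\cl(\delta_k)=\cl\big(\gamma_0\cdot\delta_l\cdot(\sigma\gamma_0)^{-1}\big)=\cl\big(\delta_l\cdot(\sigma\gamma_0)^{-1}\cdot\sigma\gamma_0\big)=\cl(\delta_l).$$
\end{proof}

\subsection{Distinguishing the knots}

Write $M=M'\#(S^2\times S^1)$. The light bulb condition fails for $M'$, so Lemma~\ref{L:rep} gives a knot $K$ in $M'$ whose meridian is non-trivial in $\Pi=\pi_1(M'-K)$. By the loop theorem, applied to a meridional annulus in the boundary of the exterior, the meridian has infinite order.

Let $M_0$ be $S^2\times S^1$ with an open ball removed, and let $\kappa_l$ be any arc in $M_0$ which closes up to $K_l$. Replacing a small ball about a point of $K$ by $(M_0,\kappa_l)$ gives a knot $K\#\kappa_l$ in $M$.

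\begin{lemma}\label{L:distinct}
Let $n\geq3$. If $K\#\kappa_k$ and $K\#\kappa_l$ are isotopic, then $k\equiv\pm l\pmod n$.
\end{lemma}

\begin{proof}
The knot $K_l$ lies on the equatorial torus. Cutting along this torus shows that its group is $\Gamma=\langle a,b\mid a^n=b^n\rangle$, where $a$ and $b$ are the two polar circles. Take a curve on the torus which meets $K_l$ once and push it to both sides. This gives the meridian $\mu_l=a^{\bar l}b^{-\bar l}$, where $l\bar l\equiv1\pmod n$. The center of $\Gamma$ is generated by $h=a^n$, and the quotient by it is $\Z/n*\Z/n$. So $\Gamma$ is not solvable. The image of $\mu_l$ in the quotient is cyclically reduced of length two, so $\mu_l$ has infinite order and is not a proper power.

The group of $K\#\kappa_l$ is the amalgam $\Pi_l=\Pi*_{\langle\mu_l\rangle}\Gamma$. Intersection with the non-separating sphere gives $\chi\colon\Pi_l\to\Z$, which kills $\Pi$ and sends $a$ and $b$ to $1$. An isotopy gives an isomorphism $\phi\colon\Pi_k\to\Pi_l$ which preserves $\chi$ and sends $\mu_k$ to a conjugate of $\mu_l^{\pm1}$.

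Consider the Bass--Serre tree of $\Pi_l$. Since $\chi(\phi(h))=n$, the element $\phi(h)$ fixes no edge and no vertex of type $\Pi$. If it fixed no vertex at all, its centralizer would act on its axis by translations with cyclic kernel. But this centralizer contains $\phi(\Gamma)$, which is not solvable. So $\phi(h)$ fixes exactly one vertex, of type $\Gamma$, and $\phi(\Gamma)$ fixes it too. After a conjugation $\phi(\Gamma)\subset\Gamma$, and the same argument for $\phi^{-1}$ gives equality.

The element $\phi(\mu_k)$ fixes this vertex and fixes some edge, so it fixes an edge at this vertex. Hence it is conjugate in $\Gamma$ to a power of $\mu_l$. The exponent is $\pm1$ because $\mu_k$ is not a proper power.

Finally, $\phi$ induces an automorphism of $\Z/n*\Z/n$ which preserves $\chi$ modulo $n$. The elements of finite order with $\chi=1$ are the conjugates of $a$ and of $b$. So on the abelianization $\Z/n\times\Z/n$ this automorphism is the identity or exchanges the factors. Comparing meridians gives $(\bar k,-\bar k)=\pm(\bar l,-\bar l)$.
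\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:noninj}]
Let $n$ be a product of $j$ distinct odd primes. There are $2^j$ residues modulo $n$ which are $\pm1$ modulo each of these primes. Choose one from each pair of opposite residues, and represent it by an odd integer $l$. By Theorem~\ref{T:closed} with $k=1$, all of these $2^{j-1}$ knots $K_l$ lie in the component of $K_1$ in $\T(S^1,S^2\times S^1)$.

Apply Lemma~\ref{L:fiber} with $L=S^1$. The classes of $\kappa_l$ and $\kappa_1$ in $\pi_0\T(I,M_0)$ differ by the action of an element of $\pi_1\Emb(D,S^2\times S^1)$. This group acts compatibly on $\pi_0E(I,M_0)$, without changing the closure of an arc. So we may choose all the $\kappa_l$ in one component of $\T(I,M_0)$. By gluing, the knots $K\#\kappa_l$ lie in one component of $\T(I,M)\simeq AM_\infty(M)$. By Lemma~\ref{L:distinct} no two of them are isotopic.
\end{proof}

\begin{thebibliography}{BCKS}

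\bibitem[BW]{BW} P. Boavida de Brito and M. Weiss, \emph{Manifold calculus and homotopy sheaves}, Homology Homotopy Appl. 15 (2013), 361--383.

\bibitem[BK]{BK} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[Bu]{Bu} R. Budney, \emph{Little cubes and long knots}, Topology 46 (2007), 1--27.

\bibitem[BCKS]{BCKS} R. Budney, J. Conant, R. Koytcheff and D. Sinha, \emph{Embedding calculus knot invariants are of finite type}, Algebr. Geom. Topol. 17 (2017), 1701--1742.

\bibitem[Ca]{Ca} G. Carlsson, \emph{Equivariant stable homotopy and Sullivan's conjecture}, Invent. Math. 103 (1991), 497--525.

\bibitem[CF]{CF} P. E. Conner and E. E. Floyd, \emph{On the construction of periodic maps without fixed points}, Proc. Amer. Math. Soc. 10 (1959), 354--360.

\bibitem[Ei1]{Ei1} M. Eisermann, \emph{Les invariants rationnels de type fini ne distinguent pas les n\oe uds dans $S^2\times S^1$}, C. R. Acad. Sci. Paris S\'er. I 332 (2001), 51--55.

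\bibitem[Ei2]{Ei2} M. Eisermann, \emph{Vassiliev invariants and the Poincar\'e conjecture}, Topology 43 (2004), 1211--1229.

\bibitem[Go]{Go} T. G. Goodwillie, \emph{Calculus II: analytic functors}, $K$-Theory 5 (1992), 295--332.

\bibitem[GK]{GK} T. G. Goodwillie and J. R. Klein, \emph{Multiple disjunction for spaces of smooth embeddings}, J. Topol. 8 (2015), 651--674.

\bibitem[Hi]{Hi} P. J. Hilton, \emph{On the homotopy groups of the union of spheres}, J. London Math. Soc. 30 (1955), 154--172.

\bibitem[Jo]{Jo} D. Johnson, \emph{Homomorphs of knot groups}, Proc. Amer. Math. Soc. 78 (1980), 135--138.

\bibitem[KnK]{KnK} B. Knudsen and A. Kupers, \emph{Embedding calculus and smooth structures}, arXiv:2006.03109.

\bibitem[Ko]{Ko} D. Kosanovi\'c, \emph{Embedding calculus and grope cobordism of knots}, arXiv:2010.05120.

\bibitem[KrK]{KrK} M. Krannich and A. Kupers, \emph{Embedding calculus for surfaces}, arXiv:2101.07885.

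\bibitem[La]{La} J. Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES 75 (1992), 135--244.

\bibitem[Qu]{Qu} D. G. Quillen, \emph{Spectral sequences of a double semi-simplicial group}, Topology 5 (1966), 155--157.

\bibitem[Si]{Si} D. P. Sinha, \emph{The topology of spaces of knots: cosimplicial models}, Amer. J. Math. 131 (2009), 945--980; arXiv:math/0202287.

\bibitem[We]{We} M. Weiss, \emph{Embeddings from the point of view of immersion theory, Part I}, Geom. Topol. 3 (1999), 67--101.

\end{thebibliography}

\end{document}
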